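\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{assumption}{Assumption}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lmax}{\overline{\lambda}}
\newcommand{\lmin}{\underline{\lambda}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\allowdisplaybreaks

\begin{document}

\title[Estimating impatience and demand from departure times]{Estimating customer impatience and potential demand\\ from departure times only}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper considers a multi-server queue in which customers balk when the delay exceeds their patience. Only the departure times of the served customers are recorded. Arrivals, queue lengths, service starts and server identities all remain hidden. We prove that the law of these time stamps determines the time-varying potential arrival rate, the number of servers, the service-time distribution and the patience distribution. No parametric form is assumed. We require that patience has a finite positive mean and that the service-time distribution satisfies a mild condition at the origin. There is exactly one exception: in the M/M/1 queue with constant patience, the arrival and service rates can be interchanged.

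The key step is to show that an exceptionally large burst of departures leaves the system empty. For periodic arrival rates we construct a strongly consistent estimator of all four primitives, and hence of the lost demand. In smooth parametric families we obtain asymptotic normality at rate $\sqrt n$ on an open dense set of parameters.
\end{abstract}

\maketitle

\section{Introduction}

A congested service system turns part of its demand away. Customers who find the delay too long go elsewhere, and they usually leave no record. Yet staffing and pricing decisions depend on how many such customers there are and on how long they would have waited. Inoue, Ravner and Mandjes \cite{IRM} showed that both can be estimated, in a parametric model, from the full queue-length process. From that process they reconstruct the delay that was on offer at every instant, and they relate it to the rate at which customers joined.

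Often the queue is not recorded either. A shop has its receipts, a toll plaza its payments, and an outside observer of a server sees only the responses. What is available then is one list of completion times. It does not say when a customer arrived, whether a server was idle, or which server did the work. There is a classical reason to expect little from such data. By Burke's theorem \cite{Bur}, the output of a stationary M/M/$s$ queue is a Poisson process, whatever the service rate and the number of servers. Balking seems to make matters worse, since it adds an unknown distribution and hides the arrival rate as well.

This paper shows that the opposite is true. We study the M$_t$/G/$s$\,+\,$H$ queue, with Poisson arrivals at rate $\lambda(t)$, $s$ servers, service-time distribution $G$ and patience distribution $H$. All four are unknown. Under mild conditions the map
\[
(\lambda(\cdot),s,G,H)\ \longmapsto\ \text{law of the departure process}
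\]
is one-to-one, apart from a single explicit symmetry.

The difficulty is that the state of the system is never visible, so that the likelihood of \cite{IRM} cannot be evaluated. Impatience itself provides the way in. If the mean patience is finite, then the number of customers who are available for service in a short window has a Poisson-type tail. The most likely explanation of a huge burst of departures is therefore that every available customer has been served. So there is an observable event after which the hidden state is known: the system is empty. The primitives can then be read off from the way the output builds up again.

\subsection{Contributions}
Our results concern identification and estimation.
\begin{itemize}
\item[$\circ$] We determine all pairs of models that have the same departure process (Theorem~\ref{thm:id}). With two or more servers there are none. With one server, the only pairs are M/M/1 queues with constant patience whose arrival and service rates are interchanged. The arrival rate may be any continuous function that is bounded away from zero and infinity. Neither $G$ nor $H$ needs a density, and the load is arbitrary.
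\item[$\circ$] We prove that a large burst of departures empties the system (Theorem~\ref{thm:reset}). The proof uses no formula for the stationary behavior of the queue.
\item[$\circ$] For periodic arrival rates we give a strongly consistent estimator of $(\lambda(\cdot),s,G,H)$ over compact nonparametric classes (Theorem~\ref{thm:cons}). It yields consistent estimates of the lost demand and of the effect of changing the number of servers.
\item[$\circ$] In smooth parametric families we obtain a $\sqrt n$-consistent, asymptotically normal estimator for an open dense set of parameter values (Theorem~\ref{thm:clt}).
\end{itemize}

\subsection{Related literature}
A survey of inference for queues is \cite{ANT}. The approach of \cite{IRM} was extended to periodic arrival rates and general delay announcements by Bodas, Mandjes and Ravner \cite{BMR}. It was adapted to utility parameters in \cite{PR} and to two stations in \cite{MW}, and the associated pricing problem is studied in \cite{BHMR}. In this line of work the customers who join are observed when they arrive.

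Closer to our data is the queue inference engine of Larson \cite{Lar}, which uses the start and end times of services. Daley and Servi \cite{DS} and Jones \cite{Jon} estimate losses from such data. Service starts reveal the service times and the idle periods, and the idle periods reveal the arrival rate. None of this is available here. Step~5 in the proof of Theorem~\ref{thm:id} shares with \cite{DS} the idea of asking whether anybody is waiting at the end of the first service of a busy period.

Recovering a queue from its output is an old problem. Early contributions are by Kovalenko \cite{Kov}, Kendall and Lewis \cite{KL}, Ross \cite{Ros} and Ivnitskii \cite{Iv77}. Ivnitskii \cite{Iv69} also considered a single server with a limit on the sojourn time; we cite that paper from memory and have not been able to consult it. Fearnhead \cite{Fea} computes parametric likelihoods for single-server queues from inter-departure times. We know of no earlier result that recovers a general patience distribution from the output of a multi-server queue.

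Our exceptional symmetry is a relative of Weber's interchangeability theorem for exponential servers \cite{Web}. Its counterparts for the M/M/1 and M/M/1/$N$ queues are known; see Chao \cite{Cha}.

\subsection{Paper organization}
Section~\ref{sec:model} describes the model and collects some tools. Section~\ref{sec:id} contains the identification results, and Section~\ref{sec:est} the estimators. Section~\ref{sec:app} gives applications, and Section~\ref{sec:conc} lists what remains open. The technical lemmas are proved in the appendix.

\section{Model and preliminaries}\label{sec:model}

\subsection*{Model description}
A customer is a triple $c=(a,y,x)$, consisting of an arrival time, a patience level and a service requirement. The customers form a Poisson process $\Pi$ on $\mathbb R\times[0,\infty)\times(0,\infty)$ with intensity measure
\[
\nu(\mathrm{d}c)=\lambda(a)\dd a\,H(\mathrm{d}y)\,G(\mathrm{d}x).
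\]
They are handled first-come first-served (FCFS) by $s\in\mathbb N$ identical servers. With $V(\cdot)$ denoting the virtual waiting time, customer $c$ is served if $V(a-)\le y$ and is lost otherwise. Only customers who will be served count as being in the system. We call $\theta=(\lambda(\cdot),s,G,H)$ a \emph{model}.

Let $B\sim G$ and $Y\sim H$, and write $\Gb=1-G$ and $\Hb=1-H$. Let $\lmin$ and $\lmax$ be the infimum and supremum of $\lambda(\cdot)$, and let $\tau\le\infty$ be the right endpoint of the support of $H$. The function
\[
\Lambda_t(v):=\int_0^v\lambda(t-w)\Hb(w)\dd w
\]
is the expected number of customers who arrive in $(t-v,t]$ and are willing to wait beyond time $t$.

\subsection*{The departure process}
Suppose that $\lmax$, $\E[B]$ and $\E[Y]$ are finite. Call a time $t$ \emph{clear} if no customer has $a\le t<a+y+x$. We can embed $\Pi$ in a process with constant arrival rate $\lmax$, whose clear times are the idle times of a stationary M/G/$\infty$ queue. Hence there are arbitrarily early clear times. A served customer leaves by time $a+y+x$, so the queue can be defined on all of $\mathbb R$ by letting it be empty at the clear times. For constant $\lambda$ this is the stationary queue.

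Let $D$ be the point process of service completions, and let $\law_\theta$ be its law. We write $\law^u_\theta$ for the law of the departure process on $(u,\infty)$ when the system is started empty at time $u$. Its points are denoted by $T_1<T_2<\cdots$.

\subsection*{Two tools}
The first tool is the Mecke formula \cite[Thm.~4.4]{LP}. For $f\ge0$,
\[
\E\sum f(c_1,\dots,c_n;\Pi)=\int\E f(c_1,\dots,c_n;\Pi+c_1+\dots+c_n)\,\nu(\mathrm{d}c_1)\cdots\nu(\mathrm{d}c_n),
\]
where the sum runs over ordered $n$-tuples of distinct points of $\Pi$.

The second is the familiar monotonicity of FCFS, cf.\ \cite{KW}. Consider a list of jobs with ready times $a_1\le a_2\le\cdots$ and lengths $x_i\in(0,\infty]$, and $s$ servers that are released at times $r_1,\dots,r_s$. A schedule is \emph{in order} if its start times are non-decreasing along the list.

\begin{lemma}\label{lem:fcfs}
FCFS starts every job no later than any in-order schedule does.
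\end{lemma}

\begin{proof}
Take an in-order schedule with start times $t_i$. Each of the jobs $1,\dots,i$ is preceded on its server by a different one of the epochs $r_1,\dots,r_s,t_1+x_1,\dots,t_{i-1}+x_{i-1}$. So $t_i$ is at least the maximum of $a_i$ and the $i$-th smallest of these epochs. FCFS attains this bound, and the claim follows by induction.
\end{proof}

Fix $\eps>0$. We say that $x_1,\dots,x_n$ \emph{fit} $r\in[0,\infty]^s$ if jobs with these lengths, all ready at time $0$, have an in-order schedule that ends by time $\eps$. This property is preserved when jobs are deleted or shortened, and when $r$ is decreased. Let $B_1,B_2,\dots$ be independent copies of $B$, and let $N_1,\dots,N_s$ be independent renewal processes with interval distribution $G$. Define
\begin{gather*}
p_n(r):=\P(B_1,\dots,B_n\text{ fit }r),\qquad F_n(w):=\P(B_1+\dots+B_n\le w),\\
Q_n(\ell_1,\dots,\ell_s):=\P\big(N_1(\ell_1)+\dots+N_s(\ell_s)\ge n\big).
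\end{gather*}
With an unlimited supply of jobs, the FCFS completions on the different servers form independent renewal processes. Thus $Q_n((\eps-r)^+)$ is the probability of at least $n$ completions by time $\eps$, and $p_n(r)\le Q_n((\eps-r)^+)$.

\section{Identification from departure times}\label{sec:id}

\begin{assumption}
Every model is required to satisfy the following conditions.
\begin{enumerate}
\item[{\rm(A1)}] The function $\lambda(\cdot)$ is continuous, and $0<\lmin\le\lmax<\infty$.
\item[{\rm(A2)}] $\E[B]<\infty$, $G(x)>0$ for all $x>0$, and $\limsup_{x\downarrow0}G(x/2)/G(x)<1$.
\item[{\rm(A3)}] $0<\E[Y]<\infty$.
\end{enumerate}
\end{assumption}

We call two models \emph{twins} if they are of the form
\[
(\alpha,\,1,\,\mathrm{Exp}(\beta),\,\delta_\tau)\qquad\text{and}\qquad(\beta,\,1,\,\mathrm{Exp}(\alpha),\,\delta_\tau)
\]
for constants $\alpha\ne\beta$ and $\tau$ in $(0,\infty)$. Here $\mathrm{Exp}(\beta)$ has rate $\beta$, and $\delta_\tau$ is the point mass at $\tau$. Our main result is the following.

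\begin{theorem}\label{thm:id}
Let $\theta$ and $\theta'$ satisfy {\rm(A1)--(A3)}. Then $\law_\theta=\law_{\theta'}$ if and only if $\theta=\theta'$, or $\theta$ and $\theta'$ are twins.
\end{theorem}

It rests on the next result, which gives the observer access to the empty state.

\begin{theorem}\label{thm:reset}
If {\rm(A1)--(A3)} hold, then for every $u\in\mathbb R$,
\[
\lim_{\eps\downarrow0}\ \limsup_{k\to\infty}\ \P\big(\text{the system is not empty at time }u\ \big|\ D(u-\eps,u]\ge k\big)=0 .
\]
\end{theorem}

\subsection{Discussion of assumptions}
\begin{enumerate}
\item Assumption (A2) holds for the gamma, Weibull, lognormal, inverse Gaussian and phase-type distributions, and for the uniform distribution on $(0,b)$. The ratio condition excludes distributions that vary slowly at the origin, and may be an artifact of the proof.

The condition $G(x)>0$ cannot be dropped. Take $s=1$, constant $\lambda$, and $Y\le b\le B$. At each departure the next service starts at once with probability $1-e^{-\lambda\E[Y]}$, independently of the past. So $D$ is a renewal process that depends on $H$ only through its mean.
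\item Assumption (A3) allows constant patience. It also allows an atom at zero, that is, customers who refuse any wait. Neither inequality can simply be dropped. For $Y=\infty$ there is Burke's theorem. For $Y=0$, $s=1$ and constant $\lambda$, the process $D$ is a renewal process that reveals only the convolution of $\mathrm{Exp}(\lambda)$ and $G$.
\end{enumerate}

\subsection{A burst of departures empties the system}
The proof of Theorem~\ref{thm:reset} needs the fact that a burst is exponentially less likely when one server does not take part in it.

\begin{lemma}\label{lem:gain}
There are constants $x_0,\kappa,C>0$, depending only on $G$ and $s$, with the following properties.
\begin{enumerate}
\item[{\rm(a)}] If $\ell_2,\dots,\ell_s\le\ell_1\le x_0$, then $Q_n(0,\ell_2,\dots,\ell_s)\le Ce^{-\kappa n}Q_n(\ell_1,\ell_2,\dots,\ell_s)$ for all $n\ge1$.
\item[{\rm(b)}] If $0<\eps\le x_0$ and $\ell=\eps-\eps/(3s)$, then there is a constant $C_\eps$ such that, for all large $k$,
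\[F_{k-s}((s-1)\eps)\le C_\eps e^{-\kappa k}Q_k(\ell,\dots,\ell).\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:reset}]
Shift time so that the window is $(0,\eps]$, with $\eps\le\min\{1,x_0\}$. Write $E_k=\{D(0,\eps]\ge k\}$ and $\Lambda=\Lambda_0$. Fix $\delta>0$, and put
\[
\overline m:=\lmax(\E[Y]+1),\qquad h:=\lmin\int_0^\delta\Hb(w)\dd w>0 .
\]
We show that for all $\eps$ below a threshold, which depends on $\delta$ but not on the shift,
\begin{equation}\label{eq:goal}
\limsup_{k\to\infty}\P(\text{not empty at time }\eps\mid E_k)\le\lmax(\delta+\eps)e^{\overline m}.
\end{equation}
Since $\delta$ is arbitrary, this proves the theorem.

\smallskip\noindent\emph{$\rhd$ The state at the start of the window.}
The map $a\mapsto a+V(a)$ is non-decreasing. Let $\sigma:=\inf\{a:a+V(a)>0\}\in(-\infty,0]$. This is a stopping time for the marked arrival process; let $\F_\sigma$ be the history up to and including $\sigma$. Call a customer \emph{old} if $a\le\sigma$, and \emph{new} otherwise. Old customers who are served enter service by time $0$, and new ones after time $0$. Let $r_i$ be the time at which server $i$ finishes its old customers, with $r_i=0$ if this happens before time $0$.

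Given $\F_\sigma$, the new customers form a Poisson process. Only those in
\[
R:=\{\sigma<a\le\eps,\ a+y>0\}
\]
can enter service in the window, and $m:=\nu(R)\le\Lambda(|\sigma|)+\lmax\eps\le\overline m$. Put $n:=k-\#\{i:0<r_i\le\eps\}\ge k-s$. Then $E_k$ is the event that at least $n$ new customers depart by time $\eps$.

\smallskip\noindent\emph{$\rhd$ Two lower bounds.}
Call a finite subset of $R$ \emph{good} if it has an in-order schedule, on servers released at $r$, in which every member starts in $[a,a+y]$ and ends by time $\eps$. Subsets of good sets are good. The new customers who depart by time $\eps$ form a good set. Conversely, if $\Pi\cap R$ is good, then by Lemma~\ref{lem:fcfs} all its members are served and depart by time $\eps$.

Let $Z$ be the conditional expected number of good $n$-subsets of $\Pi\cap R$. By the Mecke formula, the conditional probability that $\Pi\cap R$ is itself a good set of size $n$ equals $e^{-m}Z$. Hence
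\begin{equation}\label{eq:low1}
\P(E_k\mid\F_\sigma)\ge e^{-\overline m}Z .
\end{equation}
Next, the region $\{\sigma<a\le0,\ a+y>\eps\}$ has mass $m_-\ge\Lambda(|\sigma|)-\lmax\eps$. Suppose that $\Pi\cap R$ consists of $n+s$ points of this region. These customers are present at time $0$ and stay throughout the window. They produce $n$ completions whenever an unlimited supply would. Hence
\begin{equation}\label{eq:low2}
\P(E_k\mid\F_\sigma)\ge e^{-\overline m}\frac{m_-^{\,n+s}}{(n+s)!}\,Q_n((\eps-r)^+).
\end{equation}
The same bound holds with $k$ in place of $n$.

If the system is not empty at time $\eps$, it contains a customer $c$ of one of three types.

\smallskip\noindent\emph{$\rhd$ Type I: $c$ is new and arrived after $-\delta$.}
On $E_k$ there is then a good $n$-set together with one further point that has $-\delta<a\le\eps$. By the Mecke formula and \eqref{eq:low1}, the conditional probability of this is at most
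\[
\lmax(\delta+\eps)Z\le\lmax(\delta+\eps)e^{\overline m}\,\P(E_k\mid\F_\sigma).
\]
It remains to show that the other two types have probability $o(\P(E_k))$.

\smallskip\noindent\emph{$\rhd$ Type II: $c$ is new and arrived by time $-\delta$.}
Here $\sigma<-\delta$. Let $\zeta:=h/(2\overline m)$, so that the part of $R$ with $a>-\delta$ carries at least a fraction $2\zeta$ of its mass. Let $\omega$ be a set of $n$ new customers who depart by time $\eps$. Their service times $x_1,\dots,x_n$, in order of arrival, fit $r$.

Suppose first that fewer than $\zeta n$ members of $\omega$ arrive after $-\delta$. By the Chernoff bound for the binomial distribution, the expected number of such sets is at most $(m^n/n!)\,e^{-\zeta n/4}p_n(r)$.

Otherwise the last $n_2:=\lceil\zeta n\rceil$ members of $\omega$ arrive after $c$, and $c$ keeps a server away from them until after time $\eps$. Insert a job of infinite length into the list, just before the last $n_2$ jobs. It can be placed on the server of $c$. So by Lemma~\ref{lem:fcfs}, FCFS applied to this list, with all jobs ready at time $0$, ends all finite jobs by time $\eps$.

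To bound the probability of this for i.i.d.\ service times, condition on the first $n-n_2$ jobs. Let $\ell_1\ge\dots\ge\ell_s\ge0$ be the times that the servers then have left before $\eps$. The infinite job takes the server with $\ell_1$. By Lemma~\ref{lem:gain}(a) the probability is at most
\[
Ce^{-\kappa n_2}\,\E\big[\one\{\text{the first }n-n_2\text{ jobs end by }\eps\}\,Q_{n_2}(\ell_1,\dots,\ell_s)\big]\le Ce^{-\kappa\zeta n}Q_n((\eps-r)^+).
\]
With $\kappa_1:=\min\{\kappa,1/4\}$, the two cases and \eqref{eq:low2} give
\[
\P(E_k,\text{ type II}\mid\F_\sigma)\le(C+1)e^{\overline m}\Big(\frac{n+s}{m_-}\Big)^{s}\Big(\frac m{m_-}\Big)^ne^{-\kappa_1\zeta n}\,\P(E_k\mid\F_\sigma).
\]
Now $m_-\ge h-\lmax\eps$ and $m-m_-\le2\lmax\eps$. So for small $\eps$ the factor in front of $\P(E_k\mid\F_\sigma)$ tends to zero as $k\to\infty$, uniformly in $(\sigma,r)$.

\smallskip\noindent\emph{$\rhd$ Type III: $c$ is old.}
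Now one server is occupied throughout the window. On $E_k$, some $k-s$ new customers have total service time at most $(s-1)\eps$. Hence
\begin{equation}\label{eq:III}
\P(E_k,\text{ type III})\le\frac{(\Lambda(\infty)+\lmax\eps)^{k-s}}{(k-s)!}\,F_{k-s}((s-1)\eps).
\end{equation}
By (A3) we can choose $0<v<v_1<\tau$ with $\Lambda(v)\ge\Lambda(\infty)-\lmax\eps$. Choose $b\in(0,\eps/(6s))$ in the support of $G$. With positive probability the following all happen: time $-v_1$ is clear; more than $s(2v_1/b+1)$ customers arrive in $(-v_1,-v)$; and each of them has patience at least $v_1$ and service time in $(b/2,2b)$.

These customers cannot all enter service by time $0$, and none of them refuses to start by then. So on this event $\sigma\le-v$ and $\max_ir_i\le\eps/(3s)$. By \eqref{eq:low2} there is a constant $c_\eps>0$ with
\[
\P(E_k)\ge c_\eps\frac{(\Lambda(\infty)-2\lmax\eps)^{k+s}}{(k+s)!}\,Q_k(\ell,\dots,\ell),\qquad \ell=\eps-\frac{\eps}{3s}.
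\]
In particular $\P(E_k)>0$. Compare this with \eqref{eq:III}, using Lemma~\ref{lem:gain}(b). As $\Lambda(\infty)\ge\lmin\E[Y]>0$ and $\kappa$ does not depend on $\eps$, the ratio tends to zero when $\eps$ is small. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Recovering the primitives}
We use three more lemmas. The first concerns the correlation between early departures. An infinite-server queue has Poisson output, and the order at which our queue first deviates from this reveals $s$. For the system started empty at time $0$, define
\[
M_1(z):=\E\sum_ie^{-zT_i},\qquad M_2(z):=\E\sum_{i\ne j}e^{-z(T_i+T_j)},\qquad \widehat G(z):=\E e^{-zB}.
\]

\begin{lemma}\label{lem:second}
As $z\to\infty$,
\[
1-\frac{M_2(z)}{M_1(z)^2}=\Big(\frac{\lambda(0)}z\Big)^{s-1}\big(\Psi(z)+o(1)\big),\qquad \Psi(z):=\frac{\E[\psi(zB)e^{-zB}]}{\widehat G(z)} .
\]
Here $\psi$ is a bounded function with a bounded derivative that depends only on $s$ and $\Hb(0)$. Moreover, $\liminf_{z\to\infty}\Psi(z)>0$.
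\end{lemma}

The second lemma shows that a burst at time $t$ measures how many customers can have accumulated by then.

\begin{lemma}\label{lem:growth}
Start the system empty at time $0$, fix $t>0$, and put $J_n:=\int_{[0,\eps]^s}p_n(r)\dd r>0$.
\begin{enumerate}
\item[{\rm(a)}] For every $\eps>0$ there is $C<\infty$ such that, for all $n$,
\[\P(D(t,t+\eps]\ge n+s)\le C\,(\Lambda_t(t)+\lmax\eps)^nJ_n/n!\,.\]
\item[{\rm(b)}] If $t<\tau$ and $0<\eta<\Lambda_t(t)$, then for every sufficiently small $\eps$ there is $c>0$ such that, for all $n$,
\[\P(D(t,t+\eps]\ge n+s)\ge c\,(\Lambda_t(t)-\eta)^nJ_n/n!\,.\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:twins}
If $\theta$ and $\theta'$ are twins, then $\law_\theta=\law_{\theta'}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:id}]
Lemma~\ref{lem:twins} gives the `if' part. Now suppose that $\law_\theta=\law_{\theta'}$. Primes refer to the second model.

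Fix $u$, and condition on $\{D(u-\eps,u]\ge k\}$. The conditional law of the departures after $u$ is the same in both models. The arrivals after $u$ are independent of the past. So this law differs from $\law^u_\theta$, in total variation, by at most the conditional probability that the first system is not empty at time $u$. The same holds for $\theta'$. By Theorem~\ref{thm:reset},
\begin{equation}\label{eq:empty}
\law^u_\theta=\law^u_{\theta'}\qquad\text{for all }u\in\mathbb R.
\end{equation}
From here on we use only \eqref{eq:empty}.

\smallskip\noindent\emph{$\rhd$ Step 1: the arrival rate up to a constant.}
Start empty at time $u$. The first customer to depart has not waited. By the Mecke formula, the density of $T_1$ at $u+t$ lies between $e^{-\lmax t}$ and $1$ times $\int_{[0,t]}\lambda(u+t-x)G(\mathrm{d}x)$. This integral is $\lambda(u)G(t)(1+o(1))$ as $t\downarrow0$. The densities in the two models agree almost everywhere, and $G$ and $G'$ are right-continuous. Hence $\lambda(u)G(t)\sim\lambda'(u)G'(t)$ as $t\downarrow 0$, for every $u$. So there is a constant $\rho>0$ with
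\begin{equation}\label{eq:rho}
\lambda'(\cdot)=\rho\,\lambda(\cdot),\qquad\lim_{x\downarrow0}G(x)/G'(x)=\rho .
\end{equation}

\smallskip\noindent\emph{$\rhd$ Step 2: the number of servers.}
By Lemma~\ref{lem:second}, $1-M_2/M_1^2$ is of exact order $z^{1-s}$. Hence $s=s'$.

\smallskip\noindent\emph{$\rhd$ Step 3: the patience distribution.}
Suppose that $H\ne H'$. Then $\Lambda'_0(v)\ne\rho\Lambda_0(v)$ for some $v$. Exchanging the models if necessary, we may assume that $\Lambda'_0(v)>\rho\Lambda_0(v)$. We may also assume that $v<\tau'$, because $\Lambda_0'$ is constant beyond $\tau'$ and both functions are continuous and non-decreasing. After a shift of time, $\Lambda'_t(t)>\rho\Lambda_t(t)$ for some $t\in(0,\tau')$.

Fix a small $\eta>0$. By \eqref{eq:rho}, if $\eps$ is small then $G\le(1+\eta)\rho\,G'$ on $[0,\eps]$. The indicator that $x_1,\dots,x_n$ fit $r$ is non-increasing in each $x_i$, and it vanishes when $x_i>\eps$. Replacing $G$ by $G'$ in one coordinate at a time gives $J_n\le((1+\eta)\rho)^nJ_n'$.

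Apply Lemma~\ref{lem:growth}(a) to $\theta$ and Lemma~\ref{lem:growth}(b) to $\theta'$. Taking $n$-th roots and letting $n\to\infty$ yields
\[
\Lambda'_t(t)-\eta\le(1+\eta)\rho\,(\Lambda_t(t)+\lmax\eps).
\]
Letting $\eps\downarrow0$ and then $\eta\downarrow0$ gives a contradiction. Hence $H=H'$.

\smallskip\noindent\emph{$\rhd$ Step 4: $\rho=1$ if $s\ge2$.}
By Steps 2 and 3, the function $\psi$ is the same in both models. Let $\varphi(w)$ be either $e^{-w}$ or $\psi(w)e^{-w}$. Its derivative is $O(e^{-w})$, so integration by parts gives
\[
\Big|\int\varphi(zx)\,(G-\rho G')(\mathrm{d}x)\Big|\le C\int_0^\infty ze^{-zx}\,|G(x)-\rho G'(x)|\dd x=o(\widehat G(z)).
\]
The last step uses \eqref{eq:rho} and $\widehat G(z)=\int_0^\infty ze^{-zx}G(x)\dd x$. The range $x>x_1$ is negligible for any fixed $x_1>0$, because $\widehat G(z)\ge e^{-zx_1/2}G(x_1/2)$. Hence $\Psi(z)-\Psi'(z)\to0$. Lemma~\ref{lem:second} now gives $\rho^{s-1}=1$.

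\smallskip\noindent\emph{$\rhd$ Step 5: if $s=1$ and $\rho\ne1$, the models are twins.}
Fix $t$, and put $A(v):=\int_0^v\lambda(t-w)\dd w$. Start the system empty at time $t-v$. The density of $T_1$ at $t$, jointly with a first service time in $\mathrm{d}x$, is
\[
U_v(\mathrm{d}x):=\lambda(t-x)e^{A(x)-A(v)}G(\mathrm{d}x),\qquad 0\le x\le v .
\]
Let $f(v)$ be its total mass. Given $T_1=t$ and $x$, the number of customers who arrived after the first one and are willing to wait beyond $t$ is Poisson with mean $\Lambda_t(x)$.

Consider the event that the $k$ inter-departure times following $T_1$ are all at most $\eta$. It requires the next $k$ service times to be at most $\eta$, which has probability $G(\eta)^k$ independently of the rest. As $\eta\downarrow0$, with probability tending to one, nobody arrives or runs out of patience in $[T_1,T_1+k\eta]$. Given the short services, the event then occurs exactly when at least $k$ customers are waiting at $T_1$. Divide by $G(\eta)^k$, let $\eta\downarrow0$, and use \eqref{eq:rho} and $\Lambda'_t=\rho\Lambda_t$. This gives, for all $k\ge0$,
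\begin{equation}\label{eq:poi}
\int\P\big(\mathrm{Poi}(\Lambda_t(x))\ge k\big)\,U_v(\mathrm{d}x)=\rho^{-k}\int\P\big(\mathrm{Poi}(\rho\Lambda_t(x))\ge k\big)\,U'_v(\mathrm{d}x).
\end{equation}
For a fixed starting time this holds at first for almost every $t$. Both sides are right-continuous in $t$, so it holds for all $t$ and $v>0$.

The case $k=0$ shows that $f$ is the same in both models. For $k\ge1$ we use the identity
\[
\rho^{-k}\,\P(\mathrm{Poi}(\rho L)\ge k)=\int_0^L\frac{\xi^{k-1}}{(k-1)!}e^{-\rho\xi}\dd\xi .
\]
It turns \eqref{eq:poi} into the statement that the functions $e^{-\xi}U_v\{x:\Lambda_t(x)>\xi\}$ and $e^{-\rho\xi}U'_v\{x:\Lambda_t(x)>\xi\}$ of $\xi\ge0$ have the same moments. They are right-continuous and have bounded support, so they are equal. Taking $\xi=\Lambda_t(w)$ with $0<w<\min\{v,\tau\}$, we get
\begin{equation}\label{eq:fe}
e^{-\Lambda_t(w)}\big(f(v)-e^{A(w)-A(v)}f(w)\big)=e^{-\rho\Lambda_t(w)}\big(f(v)-e^{\rho(A(w)-A(v))}f(w)\big).
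\end{equation}
As $\rho\ne1$, this shows that $f$ is a linear combination of $e^{-A}$ and $e^{-\rho A}$ on $(w,\infty)$. These two functions are linearly independent on every interval, and $w$ can be arbitrarily small. Since $f(0+)=0$, it follows that $f=c\,(e^{-A}-e^{-\rho A})$ on $(0,\infty)$, for some $c\ne0$.

Comparing the coefficients of $e^{-A(v)}$ in \eqref{eq:fe} gives $e^{(1-\rho)A(w)}=e^{(1-\rho)\Lambda_t(w)}$. So $\Lambda_t=A$ on $(0,\tau)$, which means that $H=\delta_\tau$. Furthermore,
\[
\int_{[0,v]}\lambda(t-x)e^{A(x)}G(\mathrm{d}x)=e^{A(v)}f(v)=c\,(1-e^{(1-\rho)A(v)}),
\]
so $G$ has density $c(\rho-1)e^{-\rho A(x)}$. The logarithmic derivative of this density is $-\rho\lambda(t-x)$, and it cannot depend on $t$. Hence $\lambda(\cdot)$ is a constant $\alpha$, and $G=\mathrm{Exp}(\rho\alpha)$. Exchanging the roles of the models gives $G'=\mathrm{Exp}(\alpha)$. So the models are twins.

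\smallskip\noindent\emph{$\rhd$ Step 6: if $\rho=1$, then $G=G'$.}
Fix $t$ and define $A$ as in Step 5. For $0\le j\le s$, let $P_j(v)$ be the probability that, in the system started empty at $t-v$, none of the first $j$ arrivals has departed by time $t$. Then $P_0=1$ and $P_j(v)\ge e^{-A(v)}$. Conditioning on the first arrival gives
\[
e^{A(v)}P_j(v)=1+\int_0^v\lambda(t-w)e^{A(w)}\,\Gb(w)P_{j-1}(w)\dd w .
\]
By induction on $j$, on bounded intervals $|P_j-P'_j|(v)\le C\int_0^v|G-G'|(w)\dd w$.

Now $P_s(v)$ is the probability that there is no departure in $(t-v,t]$, so $P_s=P_s'$ by \eqref{eq:empty}. Hence $\Gb P_{s-1}=\Gb{}'P'_{s-1}$ almost everywhere. This gives $|G-G'|\le e^{A}|P_{s-1}-P'_{s-1}|$ almost everywhere. By Gronwall's lemma, $G=G'$, and so $\theta=\theta'$.
\end{proof}

\section{Estimation procedure}\label{sec:est}

In this section $\lambda(\cdot)$ has period $1$, as in \cite{BMR}; this includes constant rates. We observe $D$ on $[0,n]$, and $\theta_0$ is the true model. The rare events of Section~\ref{sec:id} serve only to prove uniqueness. The estimators match averages over the entire record.

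Let $f_1,f_2,\dots$ enumerate the non-negative continuous piecewise linear functions with rational vertices and compact support in $(0,\infty)$. Choose integers $L_j$ such that $f_j$ vanishes outside $(0,L_j)$. Define
\[
\mu_j(\theta):=\E_\theta\exp\Big(-\int f_j(t)D(\mathrm{d}t)\Big),\qquad
\widehat\mu_{j,n}:=\frac1n\sum_{i=0}^{n-L_j}\exp\Big(-\int f_j(t-i)D(\mathrm{d}t)\Big).
\]
The values $\mu_j(\theta)$ can be evaluated by simulation. They determine the Laplace functional of $D$ on $(0,\infty)$, and therefore, by periodicity, the law $\law_\theta$.

\subsection{Nonparametric estimation}
We say that $\theta_i\to\theta$ if $\lambda_i\to\lambda$ uniformly, $s_i=s$ eventually, and $G_i\to G$ and $H_i\to H$ weakly and with convergence of the means. Let $\mathcal K$ be a compact set of models satisfying (A1)--(A3).

For example, fix $M>1$, and take all models with the following properties: $s\le M$; $\lambda(\cdot)$ is $M$-Lipschitz with values in $[1/M,M]$; $\E[B^2]\le M$, $\E[Y^2]\le M$ and $\E[Y]\ge1/M$; and
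\[
G(x)\ge\exp(-x^{-M}),\qquad G(x/2)\le(1-1/M)\,G(x)\qquad\text{for }0<x<1/M .
\]
This class is compact and infinite-dimensional in each of $\lambda(\cdot)$, $G$ and $H$. The estimator is a measurable choice of
\[
\widehat\theta_n\in\operatorname*{arg\,min}_{\theta\in\mathcal K}\ \sum_{j\ge1}2^{-j}\,|\widehat\mu_{j,n}-\mu_j(\theta)| .
\]

\begin{theorem}\label{thm:cons}
If $\theta_0\in\mathcal K$ and $\theta_0$ has no twin in $\mathcal K$, then $\widehat\theta_n\to\theta_0$ almost surely.
\end{theorem}

\begin{lemma}\label{lem:cont}
The functions $\mu_j(\theta)$ and $\E_\theta D(0,1]$ are continuous in $\theta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
By Lemma~\ref{lem:cont} the minimum is attained. The process $\Pi$ is stationary and ergodic under the unit shift, and $D$ is a shift-equivariant function of it. Hence $\widehat\mu_{j,n}\to\mu_j(\theta_0)$ almost surely for all $j$. The criterion at $\theta_0$ tends to zero, and so does its minimum. Every limit point $\theta\in\mathcal K$ of $\widehat\theta_n$ therefore satisfies $\mu_j(\theta)=\mu_j(\theta_0)$ for all $j$. By Theorem~\ref{thm:id}, $\theta=\theta_0$.
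\end{proof}

\subsection{Parametric estimation}
Let $\Theta\subset\mathbb R^p$ be open. Consider a one-to-one family of models $(\lambda_\vartheta,s,G_\vartheta,H_\vartheta)$, $\vartheta\in\Theta$, that satisfy (A1)--(A3) and include no pair of twins. We add a smoothness condition.
\begin{enumerate}
\item[(A4)] The map $\vartheta\mapsto\lambda_\vartheta$ is continuously differentiable in the supremum norm. The maps $\vartheta\mapsto G_\vartheta$ and $\vartheta\mapsto H_\vartheta$ are continuously differentiable in the norm $\|\pi\|=\int(1+x^3)|\pi|(\mathrm{d}x)$ on signed measures.
\end{enumerate}
This covers gamma service times with exponential, hyperexponential, gamma or lognormal patience, as used in the experiments of \cite{IRM}.

Let $\vartheta_0$ be the true parameter, and let $\widehat\vartheta_n$ be the estimator of Theorem~\ref{thm:cons} over a compact subset of $\Theta$ that contains $\vartheta_0$. For $J\in\mathbb N$ write $\boldsymbol\mu=(\mu_1,\dots,\mu_J)$, and define $\widehat{\boldsymbol\mu}_n$ similarly. Let $\widetilde\vartheta_n$ be a stationary point of $\vartheta\mapsto|\widehat{\boldsymbol\mu}_n-\boldsymbol\mu(\vartheta)|^2$ that is closest to $\widehat\vartheta_n$, or $\widehat\vartheta_n$ itself if there is no such point.

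\begin{theorem}\label{thm:clt}
Under {\rm(A1)--(A4)} there is an open dense set $\Theta_0\subset\Theta$ such that, for $\vartheta_0\in\Theta_0$ and all sufficiently large $J$,
\[
\sqrt n\,(\widetilde\vartheta_n-\vartheta_0)\to_{\rm d}\mathrm N\big(0,\ (\Gamma^\top\Gamma)^{-1}\Gamma^\top\Sigma\,\Gamma\,(\Gamma^\top\Gamma)^{-1}\big).
\]
Here $\Gamma$ is the Jacobian of $\boldsymbol\mu$ at $\vartheta_0$, and $\Sigma$ is the matrix in Lemma~\ref{lem:smooth}.
\end{theorem}

\begin{lemma}\label{lem:smooth}
Under {\rm(A1)--(A4)}, each $\mu_j$ is continuously differentiable on $\Theta$. For each $J$ there is a finite matrix $\Sigma$ such that $\sqrt n\,(\widehat{\boldsymbol\mu}_n-\boldsymbol\mu(\vartheta_0))\to_{\rm d}\mathrm N(0,\Sigma)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Let $\Theta_0$ be the set on which the gradients $\nabla\mu_j$, $j\ge1$, span $\mathbb R^p$. It is open. Suppose that it misses a non-empty open set, and let $d<p$ be the largest dimension of the span on that set. Near a point where $d$ is attained, $d$ of the gradients are independent and span all the others. The corresponding $d$ functions are constant along a curve, and then so is every $\mu_j$. This contradicts Theorem~\ref{thm:id}. So $\Theta_0$ is dense.

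For $\vartheta_0\in\Theta_0$ and large $J$, the matrix $\Gamma$ has rank $p$, so $\boldsymbol\mu$ is one-to-one on a small closed ball around $\vartheta_0$. The minimizer of the criterion over this ball converges to $\vartheta_0$, and is eventually a stationary point. As $\widehat\vartheta_n\to\vartheta_0$, it follows that $\widetilde\vartheta_n\to\vartheta_0$. The first-order condition then reads
\[
(\Gamma+o(1))^\top\big(\widehat{\boldsymbol\mu}_n-\boldsymbol\mu(\vartheta_0)-(\Gamma+o(1))(\widetilde\vartheta_n-\vartheta_0)\big)=0 .
\]
Lemma~\ref{lem:smooth} and Slutsky's theorem complete the proof.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Lost demand and capacity}
The expected number of customers lost per period is $\int_0^1\lambda(t)\dd t-\E D(0,1]$. In the setting of Theorem~\ref{thm:cons}, it is consistently estimated by
\[
\int_0^1\widehat\lambda_n(t)\dd t-\frac{D(0,n]}{n}.
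\]
Now replace $\widehat s_n$ in the fitted model by any other number of servers. By Lemma~\ref{lem:cont}, the throughput of the modified model converges to the throughput that the true system would have with that many servers. So the return on extra capacity can be estimated from completion times alone.

\subsection{Silent abandonment}
Suppose that customers receive no delay information. They all join, and leave unnoticed once they have waited for a time $Y$. Under FCFS the same customers are served, at the same times, as in the balking model; cf.\ \cite{BBH}. Theorems~\ref{thm:id}, \ref{thm:cons} and \ref{thm:clt} therefore also hold for the standard queue with abandonment, and for any mixture of balking and abandonment.

\subsection{Systems that open empty}
Suppose that $\lambda$ is known to be constant, and that the law $\law^0_\theta$ is available from repeated runs that start empty. Then \eqref{eq:empty} holds without Theorem~\ref{thm:reset}. Steps 1--6 do not use the finiteness of $\E[Y]$. So $\law_\theta^0$ determines the model, up to twins, for every patience distribution on $[0,\infty]$ other than $\delta_0$. Here twins with $\tau=\infty$ must be included. This covers populations in which some customers never balk.

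\section{Concluding remarks}\label{sec:conc}

Apart from one symmetry, the departure times of a queue with impatient customers determine the whole model, including the demand that was never served. Several questions remain open.

We have not obtained a rate of convergence in the nonparametric setting. We expect it to be considerably slower than when the queue is observed. In the parametric setting, we do not know whether $\Theta_0$ is all of $\Theta$ for the standard families. We also make no claim about efficiency or about performance in finite samples.

On the modeling side, there is a gap between finite mean patience, where Theorem~\ref{thm:id} holds, and infinite patience, where it fails. It would be interesting to locate the boundary. Another natural problem is to treat customers who react to the queue length rather than to the delay.

\section*{Appendix: Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:gain}]
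Both claims are trivial for $s=1$, so let $s\ge2$. If $B_1+\dots+B_i\le w$, then at least half of the terms are at most $2w/i$. Counting these terms gives
\begin{equation}\label{eq:del}
F_i(w)\le2\,G(2w/i)\,F_{i-1}(w).
\end{equation}
By (A2) there are $x_0>0$ and $L\in\mathbb N$ such that $G(2^{-L}x)\le G(x)/4$ for $x\le x_0$. Put $\gamma:=2^{-L}/(12s)$ and $j:=\lfloor\gamma n\rfloor$. We claim that
\begin{equation}\label{eq:key}
F_n(w)\le2^{-j}F_{n-j}(w)\,F_j\big(w/(3s)\big),\qquad w\le x_0 .
\end{equation}
This is trivial if $j=0$. Otherwise apply \eqref{eq:del} for $i=n,\dots,n-j+1$. Each application gives a factor of at most $2G(4w/n)\le\frac12G(w/(3sj))$. Since $G(w/(3sj))^j\le F_j(w/(3s))$, we obtain \eqref{eq:key}.

(a) A union bound gives $Q_n(0,\ell_2,\dots,\ell_s)\le(n+1)^s\prod_{i\ge2}F_{n_i}(\ell_i)$ for some $n_2+\dots+n_s=n$. Apply \eqref{eq:key} to the factor with the largest $n_i$, so that $j\ge\gamma n/s-1$. As $F_j(\ell_i/(3s))\le F_j(\ell_1)$, the $j$ removed jobs can be given to server $1$. The product is therefore at most $2^{-j}Q_n(\ell_1,\dots,\ell_s)$.

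(b) Put $n=k-s$ and $w=(s-1)\eps/s$. Suppose that $B_1+\dots+B_n\le sw$. Lay these jobs end to end, and remove those that straddle one of the points $w,2w,\dots,(s-1)w$. At least $n-s+1$ jobs remain, and they form $s$ blocks of consecutive jobs, each of total length at most $w$. Hence
\[
F_n(sw)\le(n+1)^{2s}\prod_{i=1}^sF_{n_i}(w)\qquad\text{for some }n_1+\dots+n_s=n-s+1 .
\]
Let $n_1$ be the largest $n_i$, and put $j=\lfloor\gamma n_1\rfloor$. Since $w+2\eps/(3s)=\ell$, inequality \eqref{eq:key} gives
\[
F_{n_1}(w)\,F_{2s-1}\big(\eps/(3s)\big)\le2^{-j}F_{n_1+2s-1}(\ell).
\]
The factor $F_{2s-1}(\eps/(3s))$ is positive and does not depend on $k$. The total number of jobs is now $n+s=k$. So $F_n(sw)\le C_\eps(n+1)^{2s}2^{-j}Q_k(\ell,\dots,\ell)$.

Both claims follow for any $\kappa<(\gamma/s)\log2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
Let $\chi(c;\Pi)$ equal $e^{-zW}$ if customer $c$, when added to $\Pi$, is served after a wait $W$. Let it be $0$ if $c$ is lost. It depends only on the customers before $c$, and it equals $1$ if there are fewer than $s$ of them. The Mecke formula gives
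\[
M_1=\int e^{-z(a+x)}\,\E\chi(c;\Pi)\,\nu(\mathrm{d}c)\sim\lambda(0)\widehat G(z)/z
\]
and
\[
M_1^2-M_2=2\iint_{a_1<a_2}e^{-z(a_1+x_1+a_2+x_2)}\,\Delta\ \nu(\mathrm{d}c_1)\nu(\mathrm{d}c_2),
\]
where $\Delta:=\E\chi(c_1;\Pi)\,\E\chi(c_2;\Pi)-\E[\chi(c_1;\Pi)\chi(c_2;\Pi+c_1)]$.

Let $K$ be the number of points of $\Pi$ that arrive in $(0,a_2)$. Then $\P(K\ge s)\le(\lmax a_2)^s$, so the first term of $\Delta$ is $1-O(a_2^s)$. If $K\le s-2$, both factors in the second term equal $1$.

Suppose that $K=s-1$, and put $d:=a_1+x_1-a_2$. Then $\chi(c_1;\Pi)=1$, and $c_2$ does not wait if $d\le0$. If $d>0$ and the other $s-1$ service times exceed $a_1+x_1$, then $c_2$ is offered a wait of exactly $d$. After averaging over $y_2$, we find
\[
\Delta=\P(K=s-1)\Big[\one\{d>0\}\big(1-\P(Y\ge d)e^{-zd}\big)+O(G(a_1+x_1))\Big]+O(a_2^s),
\]
with constants that do not depend on $z$, $c_1$ or $c_2$.

Substitute $t_i=za_i$, and let $x_1$ have the tilted law $G_z(\mathrm{d}x):=e^{-zx}G(\mathrm{d}x)/\widehat G(z)$. This law converges weakly to $\delta_0$, because $0$ is in the support of $G$. So $G(a_1+x_1)\to0$ in probability. As $d<x_1$, we may also replace $\P(Y\ge d)$ by $\Hb(0)$. Finally, $z^{s-1}\P(K=s-1)$ converges to $(\lambda(0)t_2)^{s-1}/(s-1)!$ and is at most $(\lmax t_2)^{s-1}$. Dominated convergence gives the stated expansion, with $v=t_2-t_1$ and
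\[
\psi(w)=\int_0^w\phi(v)\big(1-\Hb(0)e^{v-w}\big)\dd v,\qquad \phi(v):=\frac{2e^{-v}}{(s-1)!}\int_0^\infty(t+v)^{s-1}e^{-2t}\dd t .
\]
The function $\psi$ is bounded and strictly increasing, with $\psi(0)=0$ and a bounded derivative.

By (A2) there is $c>0$ such that $G(1/z)-G(1/(2z))\ge c\,G(1/(2z))$ for large $z$. Hence the $G_z$-mass of $(1/(2z),1/z]$ is at least $c/e$ times that of $[0,1/(2z)]$. It follows that $\Psi(z)\ge\psi(1/2)\,c/(c+e)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
(a) Suppose that there are at least $n+s$ departures in $(t,t+\eps]$. Say they come from $j$ servers, and let $t+r_i$ be the first of them on the $i$-th of these servers. From this departure, trace the services on the same server backwards until reaching a customer who did not wait. This gives disjoint sets $C_1,\dots,C_j$ of customers with $t+r_i=\Phi(C_i)$. Here $\Phi(C)$ denotes the earliest arrival time in $C$ plus the total service time of $C$.

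At least $n$ other customers depart in the window. They lie in the region $\{0<a\le t+\eps,\ a+y>t\}$, whose mass is at most $\Lambda_t(t)+\lmax\eps$. Their service times, in order of arrival, fit $(r_1,\dots,r_j,\infty,\dots,\infty)$.

Let $I$ be a Borel set. By integrating over the earliest arrival time, we see that the expected number of sets $C$ of $l$ customers arriving in $(0,t+\eps]$ with $\Phi(C)\in I$ is at most $\lmax|I|(\lmax(t+\eps))^{l-1}/(l-1)!$. The sum over $l$ is $C_0|I|$, with $C_0:=\lmax e^{\lmax(t+\eps)}$. By the Mecke formula the probability in (a) is at most
\[
\frac{(\Lambda_t(t)+\lmax\eps)^n}{n!}\sum_{j=1}^sC_0^{\,j}\int_{[0,\eps]^j}p_n(r_1,\dots,r_j,\infty,\dots,\infty)\dd r .
\]
Since $p_n$ is non-increasing in $r$, the $j$-th integral is at most $\eps^{j-s}J_n$.

(b) Choose $b>0$ in the support of $G$ with $3b<t$ and $4\lmax b<\eta$. Choose $l\in\mathbb N$ such that $a_0:=t-lb\in[b,2b)$, and let $\eps\le b/10$. Consider the following event, which has positive probability because $t<\tau$:
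\begin{itemize}
\item[$\circ$] exactly $ls$ customers arrive in $(0,3b]$, all with service times within $\eps/l$ of $b$;
\item[$\circ$] $s$ of them arrive in $[a_0-2\eps,a_0+2\eps]$;
\item[$\circ$] the others arrive in $(a_0+2\eps,a_0+3\eps]$ and have patience at least $t$.
\end{itemize}
On this event the $i$-th completion on each server lies within $3\eps$ of $a_0+ib$, for $i\le l$. These rounds do not overlap, so each server handles exactly $l$ of the customers without interruption.

Label the servers at random, and let each draw its service times from its own i.i.d.\ sequence. Server $i$ is then released at time $t+r_i=a_i+S_i$. The $a_i$ are independent, with densities bounded below on $[a_0-2\eps,a_0+2\eps]$. The $S_i$ lie in $[lb-\eps,lb+\eps]$ and are independent of the $a_i$. Hence the density of $r$ is bounded below on $[0,\eps]^s$.

Require in addition that exactly $n$ customers arrive in $(3b,t+\eps]$, all in the region $\{3b<a\le t,\ a+y>t+\eps\}$. This region has mass at least $\Lambda_t(t)-\lmax(3b+\eps)\ge\Lambda_t(t)-\eta$. So the requirement has probability at least $e^{-\lmax(t+\eps)}(\Lambda_t(t)-\eta)^n/n!$. If $r\in(0,\eps]^s$ and the $n$ service times fit $r$, then there are $n+s$ departures in the window. This proves (b).
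\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:twins}]
Take arrival rate $\alpha$, service rate $\beta$ and patience $\tau$, and start empty at time $0$. Let $R_n$ be the sojourn time of the $n$-th served customer, with $R_0=0$. Given the past, the next served customer waits for $(\min\{R_n,\tau\}-X)^+$ and the server idles for $(X-\min\{R_n,\tau\})^+$, where $X\sim\mathrm{Exp}(\alpha)$.

Fix values $t_1,t_2,\dots>0$ of the inter-departure times, the first being measured from time $0$. For $n\ge1$ and $0\le\xi<\tau$, let $e^{\alpha\xi}K_n(\xi)$ be the density of the first $n$ of them, jointly with the event $\{R_n>\xi\}$. Thus $K_n(0)$ is their joint density. Put $I_n(w):=\int_w^\tau K_n(\xi)\dd\xi$. For $n=0$ set $K_0(0)=1$ and $I_0=0$.

The density jointly with the event that the next served customer waits longer than $w$ is $\alpha e^{\alpha w}I_n(w)$. Jointly with an idle period it is $K_n(0)-\alpha I_n(0)$. Write $t=t_{n+1}$. If $t\le\xi$, then $R_{n+1}>\xi$ requires a service time $t$ and a wait longer than $\xi-t$. So
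\[
K_{n+1}(\xi)=\alpha\beta\,e^{-(\alpha+\beta)t}I_n(\xi-t).
\]
If $t>\xi$, then
\begin{align*}
K_{n+1}(\xi)&=e^{-\alpha\xi}\Big[\beta e^{-\beta t}\alpha I_n(0)+\big(K_n(0)-\alpha I_n(0)\big)\int_\xi^t\alpha e^{-\alpha(t-x)}\beta e^{-\beta x}\dd x\Big]\\
&=\frac{\alpha\beta}{\alpha-\beta}\Big[K_n(0)\big(e^{-\alpha\xi-\beta t}-e^{-\alpha t-\beta\xi}\big)+I_n(0)\big(\alpha e^{-\alpha t-\beta\xi}-\beta e^{-\alpha\xi-\beta t}\big)\Big].
\end{align*}
Both recursions are unchanged when $\alpha$ and $\beta$ are interchanged. So $\law^u_\theta=\law^u_{\theta'}$ for all $u$. The system started empty at $u$ agrees with the two-sided system after the next clear time. Letting $u\to-\infty$ gives $\law_\theta=\law_{\theta'}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cont}]
Let $\theta_i\to\theta$. Construct all models from one Poisson process, by thinning for the arrival times and by quantile transforms for $y$ and $x$. Under this coupling the marks converge almost surely and in $L^1$. So for a fixed time $t$, the expected number of customers that have $a\le t<a+y+x$ under $\theta_i$ but not under $\theta$ tends to zero.

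For large $L$, with probability close to one, one of the times $-1,\dots,-L$ is clear under $\theta$. It is then also clear under $\theta_i$, with probability tending to one. In any bounded interval after that time there are finitely many customers, and eventually they are the same in both models.

By the Mecke formula, almost surely no customer has $a$ or $a+y$ equal to the completion time of an earlier customer. So eventually all joining decisions agree, and the departure times converge. Bounded convergence gives $\mu_j(\theta_i)\to\mu_j(\theta)$.

Almost surely there is no departure at time $0$ or $1$, so $D(0,1]$ also converges in probability. It is bounded by the number of customers whose interval $[a,a+y+x]$ meets $(0,1]$, which is a Poisson variable with bounded mean. Hence its expectation converges as well.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Put $L=\max_{j\le J}L_j$, and work in a compact neighborhood of a given parameter. There the arrival rates and the third moments of $B$ and $Y$ are bounded. Consider the intensity measures $\nu_\vartheta$ and their convex combinations. For each of them, the intervals $[a,a+y+x+L+1)$ can be covered by the service intervals of one stationary M/G/$\infty$ queue whose service time has tail $\min\{1,C/x^3\}$.

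An M/G/$\infty$ busy period has a finite second moment if the service time has one \cite{Tak}. Let $g(t)$ be the probability that the covering queue is busy throughout an interval of length $t$, with $g(t)=1$ for $t\le0$. It follows that $\int_0^\infty g(t)\dd t<\infty$.

\smallskip\noindent\emph{$\rhd$ Differentiability.}
View $\varphi=\exp(-\int f_j\dd D)$ as a function of $\Pi$, and put $k_\nu(c):=\E_\nu[\varphi(\Pi+c)-\varphi(\Pi)]$. Adding $c$ has no effect if $a>L$, or if $\Pi$ has a clear time in $[a+y+x,0]$. Hence
\begin{equation}\label{eq:dom}
|k_\nu(c)|\le\one\{a\le L\}\,g(-a-y-x).
\end{equation}
The integral of the right-hand side over $a$ is at most $C(1+y+x)$. For two parameter values with intensities $\nu$ and $\nu'$,
\[
\E_{\nu'}\varphi-\E_\nu\varphi=\int_0^1\int k_{\nu+t(\nu'-\nu)}(c)\,(\nu'-\nu)(\mathrm{d}c)\dd t .
\]
For the system started empty at time $-M$, only finite intensity measures are involved, and this is the perturbation formula for Poisson processes \cite[Thm.~19.1]{LP}. The bound \eqref{eq:dom} holds there too, and we let $M\to\infty$ by dominated convergence.

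As $\nu'\to\nu$, the two Poisson processes converge in total variation on $[-M,L]$, and the customers before $-M$ affect $\varphi$ with probability at most $g(M)$. So $k_\nu(c)$ is continuous in $\nu$. By (A4), \eqref{eq:dom} and dominated convergence, $\mu_j$ has the continuous gradient $\int k_{\nu_\vartheta}\dd(\nabla\nu_\vartheta)$.

\smallskip\noindent\emph{$\rhd$ Central limit theorem.}
Let $X_i$ be the vector with entries $\exp(-\int f_j(t-i+L)D(\mathrm{d}t))$, $j\le J$. It is bounded and depends only on the departures in $(i-L,i)$. Also, $\widehat{\boldsymbol\mu}_n=n^{-1}\sum_{i=1}^nX_i+O(1/n)$.

Call $i\in\mathbb Z$ a regeneration time if no customer has $a\le i$ and $a+y+x>i-L$. At such a time, the later vectors $X_{i+1},X_{i+2},\dots$ and the later regeneration times depend only on the customers arriving after $i$. The earlier ones depend only on those arriving before. So $(X_i)$ is a stationary regenerative sequence.

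If the covering queue is idle at time $t$, then $\lfloor t\rfloor$ is a regeneration time. Hence the stationary delay until the next regeneration has a finite mean, which means that the cycle length has a finite second moment. The central limit theorem for regenerative processes \cite[Ch.~VI.3]{Asm} completes the proof.
\end{proof}

\end{document}
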